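\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ideal}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\IUm}{IUm}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[A short proof of bounded reduction]{A short proof of bounded reduction\\ for orthogonal groups over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Split orthogonal group, bounded reduction, unimodular columns, polynomial rings}
\subjclass[2020]{19B14 (primary), 19B10, 20G35 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Gvozdevsky's theorem on bounded reduction in the split orthogonal groups of rank $r$ over $C[x_1,\ldots,x_n]$, where $C$ is Noetherian and $r\ge\max(3,\dim C+2)$. The proof uses only textbook commutative algebra, treats the even and odd cases together, and removes all the variables at once. It also improves the bound: the number of elementary transvections needed is of order at most $r(n+\dim C+1)$.
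\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of elementary transformations needed to reduce an orthogonal matrix over a polynomial ring to an orthogonal matrix of smaller size.

The existence of such a reduction is a surjective stability theorem for $K_1$, and one speaks of \emph{bounded reduction} if the number of transformations can be chosen independently of the matrix. Over rings of small absolute stable rank, bounded reduction is implicit in the work of Stein \cite{Stein}. Over a polynomial ring, stability holds in a range that depends only on the dimension of the coefficient ring. This was shown by Suslin \cite{Suslin} for linear groups and by Suslin and Kopeiko \cite{SK} for orthogonal groups, in both cases without a bound. Vaserstein \cite{Vas} found an explicit bound in the linear case. Gvozdevsky did the same for the orthogonal groups in \cite{G}, and later extended the method to types $E_6$ and $E_7$ in \cite{G2}.

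We prove the main theorem of \cite{G} in the following sharper form.

\begin{thm}\label{main}
Suppose that $A=C[x_1,\ldots,x_n]$, where $C$ is a commutative Noetherian ring of finite Krull dimension $D$, and that $r\ge\max(3,D+2)$. Let $d=2r$ or $d=2r+1$, and put
\[
N=\begin{cases}
n(8r-5)+(D+1)(10r-3)+6r-6 & \text{if } d=2r,\\
n(8r-3)+(D+1)(10r-1)+6r-4 & \text{if } d=2r+1.
\end{cases}
\]
Then for every $\alpha\in O(d,A)$ there is a product $g$ of at most $N$ elementary orthogonal transvections such that
\[
g\alpha=\begin{pmatrix}1&&\\ &\beta&\\ &&1\end{pmatrix},\qquad \beta\in O(d-2,A).
\]
\end{thm}

Theorem 1.1 of \cite{G} has the same hypotheses and conclusion, with the bounds
\begin{gather*}
n(11r-7)+\left(nD+\tfrac{r(r-1)}{2}\right)\left(\tfrac{r(r-1)}{2}+\left\lceil\tfrac{r-1}{2}\right\rceil+8r-2\right)+10r-10,\\
n(12r-8)+\left(nD+\tfrac{r(r-1)}{2}\right)\left(\tfrac{r(r-1)}{2}+\left\lceil\tfrac{r-1}{2}\right\rceil+9r-2\right)+11r-9
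\end{gather*}
for even and odd $d$ respectively. In each line the last bracket is at least $26$, so both bounds are at least $n(11r-7)+(r-1)(13r+10)$. On the other hand, $D+1\le r-1$ gives $N\le n(8r-3)+(r-1)(10r+6)$. Thus Theorem~\ref{main} implies that theorem for all $n$, $D$ and~$r$.

\begin{rem}
The induction in \cite[Section 4]{G} adds up the numbers $D+n-1,\ldots,D$. Their sum is $nD+\frac{n(n-1)}2$, whereas the formulas above contain $nD+\frac{r(r-1)}2$. So the argument given there leads to a bound quadratic in $n$, like the bounds of \cite{G2}. Theorem~\ref{main} shows that the bounds stated in \cite{G}, which are linear in $n$, are nevertheless true.
\end{rem}

We keep the general plan that goes back to Suslin (see \cite[Chapter III]{Lam}) and was made quantitative in \cite{Vas} and \cite{G}: make one entry of a column monic, shift the variable by multiples of suitable elements, and combine the shifts by a partition of unity. Three changes make the proof short.

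\begin{itemize}
\item General position is achieved by one prime avoidance lemma, in which the coefficients of the transvections are multiples of the entry being added (Lemma~\ref{drop}). This lemma replaces the absolute flexible stable rank of \cite{G} and the appeal to Stein's theorem.

\item The shift rests on a commutator trick performed on the \emph{argument} of the polynomials, which takes six transvections (Lemma~\ref{shift}). We need neither Vaserstein's matrices $\mu(u,s,v)$ and their factorisation, nor the lemmas on alternating matrices in \cite[Section 6]{G}.

\item Instead of eliminating the variables one by one, we join the point $(x_1,\ldots,x_n)$ to the origin by a curve along which one entry is monic, and eliminate the parameter of that curve. This is why $N$ is linear in $n$.
\end{itemize}

Section~\ref{prelim} fixes the notation, and Section~\ref{dropsec} contains the prime avoidance lemma. In Section~\ref{reduction} we derive Theorem~\ref{main} from two propositions, which are proved in Sections~\ref{monicsec} and~\ref{shiftsec}.

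\section{Preliminaries and notation}\label{prelim}

\subsection*{Rings and heights}
All rings are commutative with $1$. We write $\ideal{a_1,\ldots,a_k}$ for the ideal generated by $a_1,\ldots,a_k$. The height $\hgt\fa$ of an ideal $\fa$ is the least height of a prime containing it; the unit ideal has height $\infty$.

We use the following standard facts about a Noetherian ring $B$; see \cite[\S 15]{Mat}. First, $\dim B[x]=\dim B+1$. Second, if $P$ is a prime of $B[x]$ and $\fp=P\cap B$, then $\hgt P=\hgt\fp$ when $P=\fp B[x]$, and $\hgt P=\hgt\fp+1$ otherwise.

Order the monomials in $x_1,\ldots,x_n$ lexicographically, with $x_1>\dots>x_n$. A polynomial is \emph{lexicographically monic} if its greatest monomial has coefficient $1$. Such polynomials form a multiplicative set. For $n=0$ this set is $\{1\}$.

\subsection*{Split orthogonal groups}
Throughout, $r\ge3$ and $d\in\{2r,2r+1\}$. The entries of a column $b\in R^d$ are indexed by $1,\ldots,r,0,-r,\ldots,-1$, and the standard basis columns are denoted by $e_i$. If $d$ is even, the index $0$ and everything that involves it is to be omitted. The group $O(d,R)$ consists of the invertible matrices that preserve the form
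\[
q(b)=b_0^2+b_1b_{-1}+\dots+b_rb_{-r}.
\]
As in \cite{G}, the \emph{elementary orthogonal transvections}, or simply \emph{transvections}, are the matrices
\[
T_{i,j}(\xi)=e+\xi e_{i,j}-\xi e_{-j,-i},\qquad
T_{i,0}(\xi)=e+2\xi e_{i,0}-\xi e_{0,-i}-\xi^2e_{i,-i},
\]
where $\xi\in R$, $i,j\ne0$ and $i\ne\pm j$. Here $e$ is the identity matrix and the $e_{i,j}$ are the matrix units. Changing the sign of $\xi$ inverts a transvection.

Put $T_{0,j}(\xi)=T_{-j,0}(-\xi)$. Then the following rule holds for all $j\ne0$ and $i\ne\pm j$, including $i=0$:
\begin{equation}\label{rule}
T_{i,j}(\xi)\text{ adds }\xi b_j\text{ to }b_i\text{, and changes no entries except }b_i\text{ and }b_{-j}.
\end{equation}
If $i\ne0$, the new value of $b_{-j}$ is $b_{-j}-\xi b_{-i}$.

\subsection*{Columns}
We write $b\sim_m b'$ if a product of at most $m$ transvections takes $b$ to $b'$. This relation is symmetric and is preserved by ring homomorphisms. For a set $J$ of indices, $\ideal{b_J}$ is the ideal generated by the $b_i$ with $i\in J$.

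A column $b$ is \emph{isotropic} if $q(b)=0$, and \emph{unimodular} if its entries generate the unit ideal. Let $\IUm_dR$ be the set of columns with both properties. For $b\in\IUm_dR$ the entries with nonzero indices already generate the unit ideal, because the ideal they generate contains~$b_0^2$.

\begin{lem}\label{clear}
If $b$ is isotropic and $b_j=1$ for some $j\ne0$, then $b$ can be taken to $e_j$ by $d-2$ transvections that fix $e_{-j}$.
\end{lem}

\begin{proof}
Apply $T_{i,j}(-b_i)$ for all $i\ne\pm j$. These transvections fix $e_{-j}$, and by \eqref{rule} they kill the entries with indices other than $\pm j$. The entry with index $-j$ then vanishes by isotropy.
\end{proof}

\section{Dropping an entry}\label{dropsec}

The next lemma removes one entry from the list of generators of an ideal while keeping a lower bound on the height. Its proof is the classical prime avoidance argument for the stable rank (compare \cite{EO}), applied to $b_j^2$ in place of $b_j$. The square makes the side effect of the transvections on $b_{-j}$ harmless.

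\begin{lem}\label{drop}
Let $R$ be a Noetherian ring, $b\in R^d$, and let $J$ be a set of nonzero indices with $\hgt\ideal{b_J}\ge k$. Let $j\in J$, and let $I\subseteq J\setminus\{\pm j\}$ have $k$ elements. Then there is a product $g=\prod_{i\in I}T_{i,j}(\xi_i)$ such that $\hgt\ideal{(gb)_{J\setminus\{j\}}}\ge k$.
\end{lem}

We call this operation \emph{dropping $j$ by means of $I$}.

\begin{proof}
Let $I=\{i_1,\ldots,i_k\}$. We construct elements $u_m=b_{i_m}+c_mb_j^2$ for $m=1,\ldots,k$ in turn. Let $X_m$ be the set of primes that are minimal over $\ideal{u_1,\ldots,u_{m-1}}$ and do not contain $b_j$. This set is finite and its members are pairwise incomparable. By prime avoidance, there is $c_m\in R$ that lies in exactly those $P\in X_m$ for which $b_{i_m}\notin P$. Then $u_m$ lies in no member of $X_m$.

A prime that contains $u_1,\ldots,u_m$ but not $b_j$ therefore strictly contains a member of $X_m$. By induction on $m$, its height is at least $m$.

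Put $\xi_{i_m}=c_mb_j$, so that $(gb)_{i_m}=u_m$ by \eqref{rule}. Suppose that a prime $P$ of height less than $k$ contains $\ideal{(gb)_{J\setminus\{j\}}}$. It contains $u_1,\ldots,u_k$, hence it contains $b_j$, and hence $g\equiv e\pmod P$. But then $P$ contains $\ideal{b_J}$, contrary to the assumption.
\end{proof}

\section{Reduction of Theorem \ref{main} to two propositions}\label{reduction}

Put
\[
M=(D+1)(r+1)+r-1,\qquad L=4r+2d-5.
\]
Then the number in Theorem~\ref{main} is $N=2M+(n+D+1)L+2(d-2)$. As in \cite{G}, we prove a statement about arbitrary isotropic unimodular columns.

\begin{thm}\label{column}
Let $A$, $r$ and $d$ be as in Theorem~\ref{main}. Then $b\sim_{N-(d-2)}e_1$ for every $b\in\IUm_dA$.
\end{thm}

To deduce Theorem~\ref{main}, apply this to the first column of $\alpha$. The resulting matrix fixes $e_1$. Its last column $v$ is isotropic, and $v_{-1}=q(e_1+v)=q(e_1+e_{-1})=1$. By Lemma~\ref{clear}, after $d-2$ more transvections the matrix fixes both $e_1$ and $e_{-1}$. It then preserves their orthogonal complement, which is spanned by the other basis columns, so it has the required form.

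Theorem~\ref{column} rests on the following two propositions.

\begin{prop}\label{monic}
Let $A$, $r$ and $d$ be as in Theorem~\ref{main}, and let $b\in\IUm_dA$. Then $b\sim_M b'$ for some column $b'$ such that $b'_1$ is lexicographically monic. In particular, $b'_1=1$ if $n=0$.
\end{prop}

\begin{prop}\label{homotopy}
Let $B$ be a Noetherian ring of finite dimension $\delta$, and let $b=b(y)\in\IUm_dB[y]$ be such that $b_1$ is monic. Then $b(1)\sim_{(\delta+1)L}b(0)$ over $B$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{column}]
Take $b'$ from Proposition~\ref{monic}, and an integer $K\ge2$ greater than the total degree of $b'_1$. Let $c(y)\in\IUm_dA[y]$ be the image of $b'$ under the homomorphism of $C$-algebras
\[
A\to A[y],\qquad x_i\mapsto yx_i+y^{K^{n+1-i}}-y.
\]
(This combines the usual scaling homotopy $x_i\mapsto yx_i$ with Nagata's substitution.) We have $c(1)=b'$ and $c(0)=b'(0,\ldots,0)\in\IUm_dC$.

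The image of $x_1^{k_1}\cdots x_n^{k_n}$ is monic in $y$ of degree $\sum_i k_iK^{n+1-i}$. On monomials with all exponents less than $K$, this degree increases strictly with the lexicographic order. Hence $c_1$ is monic in $y$.

Now apply Proposition~\ref{homotopy} with $B=A$ and $\delta=n+D$, then Proposition~\ref{monic} over $C$ (with no variables), and finally Lemma~\ref{clear}. This gives
\[
b\ \sim_M\ c(1)\ \sim_{(n+D+1)L}\ c(0)\ \sim_{M+d-2}\ e_1.\qedhere
\]
\end{proof}

\section{Producing a monic entry}\label{monicsec}

For Proposition~\ref{monic} we need Suslin's well-known lemma on monic polynomials; see \cite[\S 10]{VS} or \cite[Chapter III, \S 3]{Lam}. We include a proof for completeness.

\begin{lem}\label{suslin}
Let $C$ be a Noetherian ring of dimension $D$. An ideal of $C[x_1,\ldots,x_n]$ that contains no lexicographically monic polynomial has height at most $D$.
\end{lem}

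\begin{proof}
An ideal disjoint from a multiplicative set lies in a prime disjoint from that set, so we may assume that the ideal is a prime $P$. We use induction on $n$, the case $n=0$ being clear.

Let $B=C[x_2,\ldots,x_n]$ and $\fp=P\cap B$. The leading coefficients of the elements of $P\subseteq B[x_1]$, together with $0$, form an ideal of $B$. This ideal contains $\fp$ and contains no lexicographically monic polynomial. By induction it lies in a prime $Q$ of height at most $D$. If $P=\fp B[x_1]$, then $\hgt P=\hgt\fp\le\hgt Q$. Otherwise, take an element of $P\setminus\fp B[x_1]$ and delete its terms with coefficients in $\fp$. The result lies in $P$, and its leading coefficient lies in $Q\setminus\fp$. Thus $\hgt P=\hgt\fp+1\le\hgt Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{monic}]
We use Lemma~\ref{drop} with $k=D+1\le r-1$. Start with the set $J$ of all nonzero indices, for which $\ideal{b_J}=A$. Drop $j=-1,\ldots,-r$ and then $j=1$, each time by means of $k$ indices from $\{1,\ldots,r\}\setminus\{|j|\}$. After these $(D+1)(r+1)$ transvections the ideal $\ideal{b_2,\ldots,b_r}$ has height greater than $D$. By Lemma~\ref{suslin} it contains a lexicographically monic polynomial $f$.

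With $r-1$ transvections $T_{1,2},\ldots,T_{1,r}$ we can now add any multiple of $f$ to $b_1$. If $n>0$, we add $x_1^Kf$ with $K$ large. If $n=0$, then $f=1$ and we add $1-b_1$.
\end{proof}

\section{Shifting the parameter}\label{shiftsec}

It remains to prove Proposition~\ref{homotopy}. The two lemmas below play the parts of Lemmas~6.5 and~6.6 of \cite{G}. The first one performs a shift of the variable, and the second one arranges its hypotheses. Linear prototypes of the first lemma are due to Suslin (see \cite[Chapter III, \S 1]{Lam}) and Vaserstein \cite{Vas}.

\begin{lem}\label{shift}
Let $B$ be a ring, and let $b=b(y)\in B[y]^d$ be an isotropic column such that $b_2$ is monic. Let $s\in B\cap\ideal{b_1,b_2}$ be a non-zero-divisor of $B$. Then
\[
b(y)\sim_{2d-1}b(y+s^2z)\qquad\text{for all } z\in B.
\]
\end{lem}

\begin{proof}
Put $c=b_3(y)$, and consider the following elements of $B[y]$:
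\[
p=y-szc,\qquad p'=p+sz(c+s)=y+s^2z.
\]
We have to reach the column $b'=b(p')$. Since $s\in B$, substitution shows that $s$ lies in both $\ideal{b_1(p),b_2(p)}$ and $\ideal{b'_1,b'_2}$.

\smallskip
\textbf{Step 1.} Correct the entries $1$ and $2$, using six transvections.

We change the first three entries as follows:
\[
\begin{pmatrix}b_1(y)\\ b_2(y)\\ c\end{pmatrix}
\xrightarrow{T_{1,3},\,T_{2,3}}
\begin{pmatrix}b_1(p)\\ b_2(p)\\ c\end{pmatrix}
\xrightarrow{T_{3,1},\,T_{3,2}}
\begin{pmatrix}b_1(p)\\ b_2(p)\\ c+s\end{pmatrix}
\xrightarrow{T_{1,3},\,T_{2,3}}
\begin{pmatrix}b_1(p')\\ b_2(p')\\ c+s\end{pmatrix}.
\]
The difference $b_i(p)-b_i(y)$ is divisible by $p-y=-szc$, and $b_i(p')-b_i(p)$ is divisible by $p'-p=sz(c+s)$. So the first and third moves can be made with coefficients divisible by $s$, and then they change nothing modulo $s$. The second move is possible because $s\in\ideal{b_1(p),b_2(p)}$. Apart from adding $s$ to the third entry, it changes only the entries $-1$ and $-2$. Thus for $i\ne-1,-2$ the $i$-th entry of the new column is congruent modulo $s$ to $b_i(y)$, and hence to $b'_i$.

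\smallskip
\textbf{Step 2.} Correct the entries $i\ne\pm1,\pm2$, using $2(d-4)$ transvections.

The first two entries are now $b'_1$ and $b'_2$, and $s\in\ideal{b'_1,b'_2}$. So for each such $i$, including $i=0$, two transvections $T_{i,1}$ and $T_{i,2}$ make the $i$-th entry equal to $b'_i$. By \eqref{rule}, the only other entries they change are $-1$ and $-2$.

\smallskip
\textbf{Step 3.} Correct the entries $-1$ and $-2$, using one transvection.

Let $a$ be the current column, and put $u=b'_{-1}-a_{-1}$ and $v=b'_{-2}-a_{-2}$. Then
\[
b'_1u+b'_2v=q(b')-q(a)=0.
\]
Since $s\in\ideal{b'_1,b'_2}$, it follows that $su\in\ideal{b'_2}$. The polynomial $b'_2$ is monic, so $B[y]/\ideal{b'_2}$ is a free $B$-module and multiplication by $s$ is injective on it. Hence $u=\xi b'_2$ for some $\xi\in B[y]$. Cancelling $b'_2$ in the displayed equation gives $v=-\xi b'_1$. Therefore $T_{-1,2}(\xi)a=b'$.
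\end{proof}

\begin{lem}\label{prepare}
Let $B$ be a Noetherian ring, and let $\fa$ be an intersection of finitely many maximal ideals of $B$. Let $b\in\IUm_dB[y]$ be such that $b_1$ is monic. Then $b\sim_{2r-2}b'$ for some column $b'$ such that $b'_2$ is monic and $\ideal{b'_1,b'_2}$ contains an element of $1+\fa$.
\end{lem}

\begin{proof}
For a monic polynomial $f$, put $F(f)=(B/\fa)[y]/\ideal{f}$. This ring is finite over a finite product of fields, so it is Artinian, and an ideal in it has height at least $1$ exactly when it is the unit ideal. We apply Lemma~\ref{drop} with $k=1$ over such rings, and lift the transvections to $B[y]$. The letter $b$ always denotes the current column.

\smallskip
\textbf{Step 1.} Drop $-2$ and make $b_2$ monic, using one transvection. (This step follows the first step in the proof of \cite[Lemma 6.6]{G}.)

Over $F(b_1)$, drop $-2$ from the set of all nonzero indices by means of $\{-1\}$. Let $T_{-1,-2}(\xi)$ be a lift of the transvection obtained. Then $T_{-1,-2}(\xi-y^Kb_1)$ is also a lift, and we apply this one. It keeps $b_1$ and replaces $b_2$ by $b_2-\xi b_1+y^Kb_1^2$, which is monic for large $K$. Now $\fa$ and the entries $b_i$ with $i\ne0,-2$ generate the unit ideal of $B[y]$.

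\smallskip
\textbf{Step 2.} Make $b_1$ invertible in $F(b_2)$, using $2r-3$ transvections.

By Step 1, the entries with indices $\pm1,\pm3,\ldots,\pm r$ generate the unit ideal of $F(b_2)$. Over this ring, drop $-1$ by means of $\{3\}$, and then drop each of $\pm3,\ldots,\pm r$ by means of $\{1\}$. Only the index $1$ remains. By \eqref{rule}, the lifted transvections do not change $b_2$.

\smallskip
The $B$-module $E=B[y]/\ideal{b_1,b_2}$ is finitely generated because $b_2$ is monic, and $E=\fa E$ by Step 2. By Nakayama's lemma some $s\in1+\fa$ annihilates $E$, that is, $s\in\ideal{b_1,b_2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{homotopy}]
Call $s\in B$ \emph{good} if $b(y)\sim_Lb(y+s^2z)$ for all $z\in B$. We claim that for any finite set of primes of $B$ there is a good element that lies in none of them.

Add the associated primes of $B$ to the set, choose a maximal ideal above each of its members, and let $\fa$ be the intersection of these maximal ideals. Lemma~\ref{prepare} gives a column $b'$ and an element $s\in(1+\fa)\cap\ideal{b'_1,b'_2}$. This element lies in none of our primes; in particular, it is a non-zero-divisor. By Lemma~\ref{shift},
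\[
b(y)\ \sim_{2r-2}\ b'(y)\ \sim_{2d-1}\ b'(y+s^2z)\ \sim_{2r-2}\ b(y+s^2z),
\]
where the last relation is obtained from the first by substitution. As $2(2r-2)+2d-1=L$, the claim follows.

Now choose good elements $s_0,\ldots,s_\delta$ in turn, so that $s_m$ lies in no prime minimal over $\ideal{s_0,\ldots,s_{m-1}}$. Then $\hgt\ideal{s_0,\ldots,s_m}\ge m+1$ for each $m$, so $s_0,\ldots,s_\delta$ generate the unit ideal. Their squares generate it too, and we can write $-1=s_0^2z_0+\dots+s_\delta^2z_\delta$ with $z_m\in B$.

For every $h\in B$, substituting $y+h$ for $y$ in the definition of a good element gives $b(y+h)\sim_Lb(y+h+s_m^2z_m)$. Performing these shifts for $m=0,\ldots,\delta$ one after another, we obtain
\[
b(y)\sim_{(\delta+1)L}b(y-1).
\]
Setting $y=1$ proves the proposition, and with it Theorems~\ref{column} and~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EO} D.~Estes, J.~Ohm, \emph{Stable range in commutative rings}, J. Algebra \textbf{7} (1967), 343--362.

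\bibitem{G} P.~Gvozdevsky, \emph{Bounded reduction of orthogonal matrices over polynomial rings}, arXiv:2106.12697.

\bibitem{G2} P.~Gvozdevsky, \emph{Bounded reduction for Chevalley groups of types $E_6$ and $E_7$}, arXiv:2305.17012.

\bibitem{Lam} T.~Y.~Lam, \emph{Serre's problem on projective modules}, Springer, Berlin, 2006.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, Cambridge, 1986.

\bibitem{Stein} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. (N.S.) \textbf{4} (1978), 77--108.

\bibitem{Suslin} A.~A.~Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR-Izv. \textbf{11} (1977), 221--238.

\bibitem{SK} A.~A.~Suslin, V.~I.~Kopeiko, \emph{Quadratic modules and the orthogonal group over polynomial rings}, Zap. Nauchn. Sem. LOMI \textbf{71} (1977), 216--250.

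\bibitem{Vas} L.~N.~Vaserstein, \emph{Bounded reduction of invertible matrices over polynomial rings by addition operations}, preprint, 2006.

\bibitem{VS} L.~N.~Vaserstein, A.~A.~Suslin, \emph{Serre's problem on projective modules over polynomial rings, and algebraic $K$-theory}, Math. USSR-Izv. \textbf{10} (1976), 937--1001.

\end{thebibliography}

\end{document}
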